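# Acoustic Counting of the Excess Modes at the Onset of the Boson Peak

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a counting law for three-dimensional harmonic solids with bounded, short-range disorder of any strength in masses and force constants, provided they are uniformly stable. The number of modes below the frequency ω equals the reciprocal-space volume enclosed by the sound branches. Up to logarithms, the error is of order ω⁶, one order below the leading departure from the Debye law, which is therefore entirely acoustic. Each low-frequency eigenvector lies on the sound branches within a width of order ω⁴, apart from a random component of weight at most of order ω² that adds no states. If soft local oscillators are attached, their number adds to the acoustic count.

---

Glasses have more low-frequency vibrations than the Debye theory allows. In the reduced density of states, $g(\omega)/\omega^2$, the surplus first grows as $\omega^2$ and then forms the *boson peak* (BP), of which vitreous silica is the standard example (Buchenau *et al.* 1986).

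Two explanations compete. In the first, the surplus consists of sound waves. Its size has been related to their damping, within a self-consistent Born approximation (Schirmacher, Ruocco and Scopigno 2007), and to the softening of their dispersion (Monaco and Giordano 2009, Monaco and Mossa 2009, Chumakov *et al.* 2011). In the second, it consists of additional excitations, such as quasilocalized modes with density $\propto\omega^4$ (Lerner, Düring and Bouchbinder 2016) or a dispersionless band (Mizuno and Minamitani 2026).

Evidence for the first view was given by Masciovecchio *et al.* (1999), who found that in silica the BP and the acoustic excitation at $Q=1.6$ nm⁻¹ shift equally with temperature. Following Mazzacurati, Ruocco and Sampoli (1996), they split each eigenvector into a plane-wave part and a random part. They proposed that the latter relaxes plane-wave counting, so that even a linear branch could carry excess states. A common shift, however, does not tell how many modes are acoustic.

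The most complete count so far is that of Lerner and Bouchbinder (2026). They insert the simulated dispersion into the counting formula of a crystal, add the quasilocalized modes, and reproduce the onset of the excess numerically. The formula itself is assumed, although plane waves are not eigenvectors and damping is often listed as a separate contribution of the same order (Festi *et al.* 2026). To our knowledge, rigorous results on the number of modes concern only its leading behaviour (see Najar 2004). Higher-order expansions are known for the averaged *static* Green function (Bourgain 2018, Duerinckx 2021, Bhagwati and Lemm 2026), as are lower bounds on the extent of the modes (Duerinckx and Gloria 2023). Neither gives a count.

In this Letter we prove the counting formula, with an error smaller than the excess and with no weak-disorder or effective-medium approximation. We also make the two-component picture of the eigenvectors quantitative. The results are asymptotic at low frequency, so they concern the onset of the BP and not its maximum.

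We label sites by $x\in\mathbb Z^3$, with displacements $u(x)\in\mathbb C^3$ and forward differences $\nabla u$. The modes solve $Ku=\omega^2Mu$, where $M$ multiplies by the mass $m(x)$ and

$$(u,Ku)=\sum_{x,x'}\nabla u(x)^\dagger\, a(x,x')\,\nabla u(x').$$

The kernel $a$ is real, symmetric and of range $r_0$. It may include bond bending and internal stress. Writing $\langle\cdot\rangle$ for the disorder average, we assume:

*a)* The masses and force constants are bounded, with $0\le m\le m_+$ and $\langle m\rangle=1$. Those at $x$ are given by a translation-invariant rule in terms of independent, identically distributed variables $\xi_y$, $|y-x|\le r_0$.

*b)* The solid is uniformly stable: $(u,Ku)\ge\kappa\|\nabla u\|^2$ for every configuration, with some $\kappa>0$.

*c)* The statistics are invariant under $x\to-x$.

Lattice order is not required. The atoms of a network can be assigned to points of a fine grid, each empty point being given zero mass and tied to a nearby atom by an isotropic spring. This changes no frequency.

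Let $N_L(\omega)$ be the mean number, per site, of non-positive eigenvalues of $K-\omega^2M$ on a torus of side $L$. It counts the modes up to frequency $\omega$. Cutting a torus of side $nL$ into $n^3$ tori is a perturbation of rank $O(n^3L^2)$. Hence $N_L$ has a limit $N(\omega)$, the integrated density of states, and $|N_L-N|\le C/L$. The symbol $\tilde O$ will denote an $O$ bound multiplied by a fixed power of the logarithm of the small parameter.

**Theorem 1.** *There are real symmetric $3\times3$ matrices $D_2(Q)\ge\kappa|Q|^2$ and $D_4(Q)$, homogeneous polynomials of degrees 2 and 4, with the following property. Let $\Omega_b(Q)^2$ and $e_b(Q)$, $b=1,2,3$, be the eigenvalues and eigenvectors of $D=D_2+D_4$ near $Q=0$. Then, as $\omega\to0$,*

$$N(\omega)=\sum_b\frac{{\rm vol}\{Q:\Omega_b(Q)\le\omega\}}{(2\pi)^3}+\tilde O(\omega^6)=A_3\omega^3+A_5\omega^5+\tilde O(\omega^6),\tag{1}$$

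*where, integrating over the unit sphere,*

$$A_3=\frac1{24\pi^3}\int{\rm Tr}\,D_2^{-3/2}\,d\hat Q,\qquad A_5=-\frac1{16\pi^3}\int{\rm Tr}\big(D_4D_2^{-7/2}\big)\,d\hat Q.\tag{2}$$

The next result identifies the $\Omega_b$ with the sound branches. It concerns the unitary Fourier transform $\hat u(Q)$ of a mode, the quantity probed by $S(Q,\omega)$ and its transverse analogue.

**Theorem 2.** *Fix $s>7$. There is a constant $\Lambda$ such that, for small $\omega$ and $\omega^{-7}\le L\le\omega^{-s}$, the following holds with probability at least $1-L^{-10}$. Every mode with $\|u\|=1$ and frequency $\omega'\in[\omega/2,\omega]$ satisfies*

$$\sum_{|Q|\le\Lambda\omega}\sum_b|e_b^\dagger\hat u(Q)|^2\,|\Omega_b(Q)-\omega'|=\tilde O(\omega^4),\tag{3}$$

$$\sum_{|Q|>\Lambda\omega}|\hat u(Q)|^2=\tilde O(\omega^2),\qquad\max_x|u(x)|=\tilde O(\omega^3).\tag{4}$$

The proof combines two known ideas. One is to play elliptic regularity against a variance bound, as in quantitative homogenization (Gloria and Otto 2011, Bella and Otto 2014). The other is to reach the scattering linewidth by matrix concentration, as Black, Drogin and Hernández (2025) did for weak random potentials. Below, $c$ and $C$ depend only on the constants in *a)* and *b)* and on $s$. Of the masses we use only $|m|\le m_+$ and $\langle m\rangle=1$.

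We first pin the long waves. Let $\chi_n$ be the moving average over a cube of side $n$. For small $k=2^{-j}$ put

$$F=k^2\chi_{1/k}^\dagger\chi_{1/k},\qquad H=K-zM+F,\qquad R=H^{-1},\qquad\bar R=\langle R\rangle .$$

The symbol of $F$ obeys $0\le F\le k^2$, $F\ge k^2/2$ for $|Q|\le k$, and $L^{-3}\sum_QF=k^5$. Write $\nabla_ku=(\nabla u,ku)$, and let $\rho(Q)^2\asymp|Q|^2+k^2$ be the symbol of $\nabla_k^\dagger\nabla_k$. For real $|z|\le c_0k^2$, with $c_0$ small, *b)* gives

$$c\rho^2\le H\le C\rho^2,\qquad\|\nabla_kR\rho\|\le C,\qquad c\rho^{-2}\le\bar R(Q)\le C\rho^{-2}.\tag{5}$$

A superscript $y$ means that $\xi_y$ has been redrawn, and $\langle\cdot\rangle_y$ averages over the new value. If $1_y$ restricts to the sites within $2r_0$ of $y$, then

$$R-R^y=R\nabla_k^\dagger1_y\tau_y1_y\nabla_kR^y=R^y\nabla_k^\dagger1_y\tau_y1_y\nabla_kR,\qquad\|\tau_y\|\le C.\tag{6}$$

We take $L$ between $k^{-6}$ and a fixed power of $1/k$, set $p=\lceil\ln L\rceil$, and write $[\![X]\!]=\langle\|X\|^{2p}\rangle^{1/2p}$. A maximum over $O(L^3)$ quantities costs only a constant factor in this norm. Also, $\|X\|\le e^{10}[\![X]\!]$ except with probability $L^{-20}$.

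We use the matrix Efron–Stein inequality of Paulin, Mackey and Tropp (2016). For a bounded Hermitian matrix function $X$ of independent variables, with $X_y=X-X^y$, it reads

$$\big\langle{\rm Tr}\,(X-\langle X\rangle)^{2p}\big\rangle\le(4p-2)^p\,\Big\langle{\rm Tr}\Big(\tfrac12\sum_y\langle X_y^2\rangle_y\Big)^p\Big\rangle .$$

Applied to the Hermitian dilation of any matrix $X$ of size $O(L^3)$, it gives

$$[\![X-\langle X\rangle]\!]\le C\sqrt p\;\Big[\!\!\Big[\,\Big\|\sum_y\langle X_yX_y^\dagger\rangle_y\Big\|^{1/2}+\Big\|\sum_y\langle X_y^\dagger X_y\rangle_y\Big\|^{1/2}\Big]\!\!\Big].\tag{7}$$

The argument has six steps.

*i) Local strain is controlled by averaged strain.* There is $\alpha>0$ such that, for every configuration, every field $u$ and $C\le n\le cL$,

$$\|\nabla u\|_\infty\le Cn^{3/2-\alpha}\|\nabla\chi_nu\|_\infty+Cn^{5/2}h,\qquad h=\|Ku\|_\infty.\tag{8}$$

Let $B_r$ be the cube of radius $r\ge r_0+3$ about $x$, and $e(x,r)=\sum_{B_r}|\nabla u|^2$. Let $\theta$ be a cutoff equal to 1 on $B_{2r}$ and to 0 outside $B_{3r}$, with slope $O(1/r)$. For $v=u-{\rm const}$,

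$$(\theta v,K\theta v)={\rm Re}\,(\theta^2v,Ku)-\tfrac12\sum_{y,y'}\big(\theta(y)-\theta(y')\big)^2v(y)^\dagger K(y,y')v(y').$$

By *b)* it follows that

$$\kappa\,e(x,r)\le Cr^{-2}\sum_{B_{4r}\setminus B_r}|v|^2+h\sum_{B_{4r}}|v|.\tag{9}$$

First choose the constant as the mean of $u$ on $B_{4r}\setminus B_r$. The Poincaré and Young inequalities give

$$e(x,r)\le C\,[e(x,4r)-e(x,r)]+\tfrac12e(x,4r)+Cr^5h^2 .$$

Thus $e(x,r)\le4^{-2\alpha}e(x,4r)+Cr^5h^2$ for some $\alpha>0$. Iterating this hole-filling inequality,

$$|\nabla u(x)|^2\le Cr^{-2\alpha}e(x,r)+Cr^5h^2.\tag{10}$$

Next choose the constant as $\chi_nu(x)$, with $r\ge2n$. On $B_{4r}$ we have $|v|\le|u-\chi_nu|+Cr\|\nabla\chi_nu\|_\infty$. Telescoping gives $\sum_{B_{4r}}|u-\chi_nu|^2\le Cn^2e_*$, where $e_*=\max_xe(x,r)$. Then (9) yields

$$e_*\le C(n/r)^2e_*+Cr^3\|\nabla\chi_nu\|_\infty^2+Cr^5h^2 .$$

For $r/n$ a large constant the first term is absorbed, and (10) gives (8).

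*ii) Plane waves produce no large local strain.* Let $f(x)=e\,e^{iQ\cdot x}$ with $|e|=1$, and $u=Rf$. We claim that

$$Y:=[\![\,\|\nabla_ku\|_\infty]\!]=\tilde O(1)/\rho(Q).\tag{11}$$

For a deterministic field $t$, (6) gives $|(t,u-u^y)|\le C\|1_y\nabla_kRt\|\,\|\nabla_ku^y\|_\infty$. By (5), $\sum_y\|1_y\nabla_kRt\|^2\le C\|\rho^{-1}t\|^2$. Since $u^y$ has the law of $u$, (7) and Jensen's inequality give

$$[\![(t,u-\langle u\rangle)]\!]\le C\sqrt p\,\|\rho^{-1}t\|\,Y .$$

When $(t,u)$ is a component of $\nabla\chi_nu(x)$, we have $\|\rho^{-1}t\|\le n^{-3/2}$. When it is a component of $u(x)$, we have $\|\rho^{-1}t\|^2=L^{-3}\sum\rho^{-2}\le C$, because the dimension is three. Moreover $\langle u\rangle=\bar R(Q)f$. Therefore

$$[\![\,\|\nabla\chi_nu\|_\infty]\!]\le\frac C\rho+C\sqrt p\,n^{-3/2}Y,\qquad[\![\,k\|u\|_\infty]\!]\le\frac C\rho+C\sqrt p\,kY .$$

From $Ku=f+zMu-Fu$ we get $h\le1+Ck\|\nabla_ku\|_\infty$. Inserting these bounds in (8),

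$$Y\le Cn^{5/2}/\rho+C\big(\sqrt p\,n^{-\alpha}+\sqrt p\,k+n^{5/2}k\big)Y .$$

Take $n$ to be a large multiple of $p^{1/2\alpha}$. For small $k$ the last term is at most $Y/2$, which proves (11).

*iii) The resolvent fluctuates little.* For a deterministic translation-invariant operator $U$ define

$$|U|_\infty=\max_Q\frac{\|U(Q)\|}{\rho(Q)},\qquad|U|_2^2=L^{-3}\sum_Q\frac{\|U(Q)\|^2}{\rho(Q)^2}.$$

Bound the norm of $1_y\nabla_kRU$ by its Hilbert–Schmidt norm, computed on plane waves. Minkowski's inequality and (11) give

$$[\![1_y\nabla_kRU]\!]\le\tilde O(1)\,|U|_2.\tag{12}$$

Let $V$ be a second such operator and $X=URV$. By (6),

$$X_yX_y^\dagger\le C\|1_y\nabla_kR^yV\|^2\;UR\nabla_k^\dagger1_y\nabla_kRU^\dagger .$$

By (5), the operators $UR\nabla_k^\dagger1_y\nabla_kRU^\dagger$ have a sum over $y$ of norm at most $C|U|_\infty^2$. The scalar prefactor is controlled by (12). The second form of (6) treats $X_y^\dagger X_y$ in the same way. With $\delta R=R-\bar R$, (7) becomes

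$$[\![U\,\delta R\,V]\!]\le\tilde O(1)\,\big(|U|_\infty|V|_2+|U|_2|V|_\infty\big).\tag{13}$$

*iv) The averaged medium has a polynomial dispersion.* Define $\Sigma_k(Q,z)=\bar R(Q)^{-1}-F(Q)$. Inverting $H\ge\kappa\nabla^\dagger\nabla-m_+|z|+F>0$, averaging, and inverting again gives

$$\Sigma_k(Q,z)\ge\kappa\sum_i4\sin^2(Q_i/2)-m_+|z|.\tag{14}$$

On the infinite lattice we use the argument of Combes and Thomas (1973). Conjugation by $e^{\beta\cdot x}$, $|\beta|\le k$, changes $(v,Hu)$ by at most $C(|\beta|/k)\|\nabla_kv\|\|\nabla_ku\|$. So for $|\beta|\le ck$ and complex $|z|\le ck^2$ the conjugated resolvent has norm at most $Ck^{-2}$. It follows that $|R(x,y)|\le Ck^{-2}e^{-ck|x-y|}$, and that $\bar R$ is analytic and $O(k^{-2})$ for $|{\rm Im}\,Q|\le ck$.

At $Q=z=0$ we have $\bar R=k^{-2}$, since $H$ then multiplies constant fields by $k^2$. By Cauchy's estimates, $\Sigma_k$ is analytic and $O(k^2)$ on a polydisc $|Q_i|\le c_1k$, $|z|\le c_1k^2$.

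A periodically repeated torus sample can be made to agree with an infinite sample within distance $L/3$ of the origin. The resolvent identity and the exponential decay then show that, at allowed $Q$ in this polydisc, the two versions of $\Sigma_k$ differ by less than any power of $k$.

We now compare $k$ with $k/2$, marking the latter by primes, on a torus of side $k^{-8}$. Averaging $R'-R=R(F-F')R'$ gives the identity

$$\Sigma_k-\Sigma_{k/2}=\bar R^{-1}\big\langle\delta R\,(F-F')\,\delta R'\big\rangle\bar R'^{-1}.\tag{15}$$

Let $U$ project on $|Q|\le k$, and let $V$ be $F^{1/2}$ or $F'^{1/2}$. Then $|U|_\infty\le C/k$, $|U|_2\le Ck^{1/2}$, $|V|_\infty\le C$ and $|V|_2\le Ck^{3/2}$. By (13), $[\![U\delta RV]\!]$ and $[\![V\delta R'U]\!]$ are $\tilde O(k^{1/2})$. So (15) is $\tilde O(k^5)$ for $|Q|\le k$. The allowed $Q$ have spacing $2\pi k^8$, so this bound passes to the infinite lattice and to all real points of a smaller polydisc.

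To bound derivatives, use the variables $(Q/c_2k,\ z/c_2k^2)$ with $c_2$ small. The function $\Delta_k=\Sigma_{k/2}-\Sigma_k$ is $O(k^2)$ on the complex polydisc of radius 4, and $\tilde O(k^5)$ on the real cube $[-1,1]^4$. Truncating its Taylor series at degree $n=C\ln(1/k)$ changes it, and its first five derivatives, by $O(k^5)$ on the cube. By Markov's inequality for polynomials, each differentiation costs at most a factor $n^2$. All these derivatives are therefore $\tilde O(k^5)$ on the cube.

Give $Q$ weight 1 and $z$ weight 2, and let $T_k$ be the part of weight at most 4 in the Taylor series of $\Delta_k$. Consider real $|Q_i|\le c_2k$, $|z|\le c_2k^2$. For dyadic $l>k$, Taylor's theorem gives $\Delta_l-T_l=(k/l)^5\,\tilde O(l^5)=\tilde O(k^5)$. For $l\le k$ we have $\|T_l\|\le Ck^4\,l\ln^C(1/l)$.

Sum over dyadic $l$, starting from a fixed scale, where $\Sigma$ is analytic. The part of $\Sigma_k$ of weight at most 4 then converges as $k\to0$ to a polynomial $P$, uniformly over solids with the same constants, and

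$$\Sigma_k(Q,z)=P(Q,z)+\tilde O(k^5)\qquad(|Q_i|\le c_2k,\ |z|\le c_2k^2).\tag{16}$$

At the origin $\Sigma_k=0$ and $\partial_z\Sigma_k=-\bar R^{-1}\langle RMR\rangle\bar R^{-1}=-\langle m\rangle=-1$. By *c)* and the reality of $H$, $\Sigma_k$ is even in $Q$ and real symmetric. Hence

$$P=D_2(Q)-z+P_4(Q)+zP_2(Q)+z^2P_0,$$

where subscripts give the degree in $Q$. By (14), $D_2\ge\kappa|Q|^2$. With braces denoting anticommutators, define

$$D_4=P_4+\tfrac12\{P_2,D_2\}+\tfrac12\{P_0,D_2^2\}.\tag{17}$$

Put $J=D-z$ and $E=-\tfrac12[P_2+P_0(D_2+z)]=O(k^2)$. Then $P=J+E(D_2-z)+(D_2-z)E^\dagger$ identically, and (16) becomes

$$\Sigma_k=J+EJ+JE^\dagger+\tilde O(k^5).\tag{18}$$

*v) The modes are counted.* Take $z\in[\omega^2/4,\omega^2]$. Choose $\Lambda$ so large that (14) gives $\Sigma_k\ge\omega^2$ outside the ball $|Q|\le\Lambda\omega$, and that $D\ge2\omega^2$ on its boundary. Then choose $k\asymp\omega$ so that (18) holds in the ball and $J+F\asymp k^2$ there.

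Set $B=F^{1/2}RF^{1/2}$. We have $K-zM=H^{1/2}(1-R^{1/2}FR^{1/2})H^{1/2}$, and $R^{1/2}FR^{1/2}$ has the same spectrum as $B$. So $K-zM$ and $1-B$ have equally many non-positive eigenvalues (the Birman–Schwinger principle).

We compare $1-B$ with a deterministic multiplier $Z$. Outside the ball let $Z=1-\langle B\rangle=\Sigma_k(\Sigma_k+F)^{-1}$, so that $c\le Z\le1$. Inside it let $Z=J(J+F)^{-1}$. There, by (18),

$$1-\langle B\rangle-Z=F(J+F)^{-1}(\Sigma_k-J)(\Sigma_k+F)^{-1}=\tilde EZ+Z\tilde E^\dagger+\tilde O(\omega^3),$$

with $\tilde E=F(J+F)^{-1}E=O(\omega^2)$. Introduce

$$\eta=\omega^3\ln^\gamma(1/\omega),\qquad W=(|Z|+\eta)^{-1/2}.$$

Then $\|W\tilde EZW\|\le C\omega^2\eta^{-1/2}\to0$. So $\|W(1-\langle B\rangle-Z)W\|\le1/4$ for a large fixed $\gamma$ and small $\omega$.

Along each ray, the radial derivative of $D$ lies between $c|Q|$ and $C|Q|$, so each ordered eigenvalue $\Omega_b^2$ grows at such a rate. These eigenvalues are also Lipschitz in the ball with constant $C\omega$, and the mesh is $O(\omega^7)$. Hence, in the ball,

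$$\#\{(Q,b):|\Omega_b^2-z|\le tz\}\le CL^3\omega^3t\qquad(t\ge\omega^3).\tag{19}$$

Sum (19) over dyadic $t$, and use $L^{-3}\sum F=k^5$ outside the ball. This gives

$$|WF^{1/2}|_2^2\le C\omega^3\ln(1/\omega),\qquad|WF^{1/2}|_\infty^2\le1/\eta .$$

By (13), $[\![W(B-\langle B\rangle)W]\!]\le\tilde O(1)(\omega^3/\eta)^{1/2}$, where the power of the logarithm does not depend on $\gamma$. Increasing $\gamma$, we obtain the central estimate: except with probability $L^{-20}$,

$$\|W(1-B-Z)W\|\le\tfrac12.\tag{20}$$

Thus $1-B$ lies between the two operators $Z\pm\frac12(|Z|+\eta)$. By the min–max principle, its number of non-positive eigenvalues lies between the numbers of eigenvalues of $Z$ that are at most $-\eta$ and at most $\eta$.

Set $z=\omega^2$. By (19), both numbers equal $\#\{(Q,b):\Omega_b\le\omega\}+O(L^3\omega^3\eta)$. Replacing this count by a volume costs no more than the same error. The exceptional event and $|N_L-N|\le C/L$ contribute less. This proves the first equality in (1).

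For the second, write the radii of the three surfaces $\Omega_b=\omega$ in the direction $\hat Q$ as $\omega\sqrt{t_b}$. The $t_b$ are the three zeros of $\det(tD_2+\omega^2t^2D_4-1)$ inside a fixed contour in ${\rm Re}\,t>0$ surrounding the spectrum of $D_2(\hat Q)^{-1}$. Expanding in $\omega^2$ and integrating by parts,

$$\sum_bt_b^{3/2}=\oint\frac{dt}{2\pi i}\,t^{3/2}\,\partial_t\ln\det(tD_2+\omega^2t^2D_4-1)={\rm Tr}D_2^{-3/2}-\tfrac32\omega^2\,{\rm Tr}\big(D_4D_2^{-7/2}\big)+O(\omega^4).$$

This is uniform in $\hat Q$, even where branches are degenerate. Multiplying by $\omega^3/24\pi^3$ and integrating over directions gives (2) and completes Theorem 1.

*vi) The eigenvectors follow from the same estimate.* Choose $O(1/\eta)$ values of $z$ such that each $\omega'^2\in[\omega^2/4,\omega^2]$ is within $\eta z$ of one of them. With probability at least $1-L^{-10}$, (20) and the instances of (12) and (13) used below hold for all of them.

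For a normalized mode put $\phi=F^{1/2}u$, so that $\|\phi\|\le k$. The mode equation reads

$$u=RF^{1/2}\phi+w,\qquad w=(\omega'^2-z)RMu,\qquad\|w\|\le C\eta.\tag{21}$$

Hence $(1-B)\phi=F^{1/2}w$. Take the scalar product with $({\rm sgn}\,Z)\phi$ and use (20). This gives $(\phi,|Z|\phi)\le C\eta k^2+\frac12\|W^{-1}\phi\|^2$, and so

$$\|W^{-1}\phi\|^2\le C\eta k^2.\tag{22}$$

In the ball $F\ge k^2/2$, and $|Z|$ acts on $e_b$ as a number comparable to $|\Omega_b-\sqrt z|/\omega$. So (22) implies (3).

Let $\Pi$ project on the exterior of the ball. By (21), $Z\Pi u=\Pi\,\delta RF^{1/2}\phi+\Pi w$. Equation (13), with $U=1$ and $V=F^{1/2}$, gives $\|\delta RF^{1/2}\|=\tilde O(1)$. Since $Z\ge c$ outside the ball, $\|\Pi u\|=\tilde O(\omega)$.

Finally, (12) gives $\max_x\|1_xRF^{1/2}W\|=\tilde O(\omega^{3/2})/k$. With (21) and (22), $|u(x)|\le\tilde O(\omega^{3/2})\eta^{1/2}+C\eta=\tilde O(\omega^3)$. This proves (4) and completes Theorem 2.

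We turn to the consequences. For isotropic branches $\Omega=vQ(1-\ell^2Q^2+\dots)$, eq. (2) reads

$$A_3=\frac1{6\pi^2}\Big(\frac1{v_L^3}+\frac2{v_T^3}\Big),\qquad A_5=\frac1{2\pi^2}\Big(\frac{\ell_L^2}{v_L^5}+\frac{2\ell_T^2}{v_T^5}\Big).\tag{23}$$

The first coefficient is Debye's. The second fixes the onset of the bump in the specific heat. Integrating (1) against the Einstein function, with $\hbar=k_B=1$, gives

$$C_V/T^3=\tfrac{4\pi^4}{5}A_3+\tfrac{80\pi^6}{21}A_5T^2+\tilde O(T^3).$$

Once the actual dispersion is used in (23), nothing is to be added at this order for Rayleigh damping. Nor is anything to be added for the random component of the eigenvectors. If $D_4=0$ then $A_5=0$, however strong the disorder. The accumulation of states on a linear branch proposed by Masciovecchio *et al.* (1999) thus cannot produce the $\omega^4$ term of $g(\omega)$ in these solids.

For independent masses of variance $\sigma^2$ on a cubic crystal, $A_5$ can be computed. Expanding $R$ in $z$ at fixed $k$ gives

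$$\Sigma_k=K(Q)-z-z^2\sigma^2(K+F)^{-1}(0,0)+O(z^3).$$

As $k\to0$, the on-site Green function tends to $G$ times the identity, where $G$ is the mean of $\omega^{-2}$ over the spectrum of the crystal. So $P_2=0$ and $P_0=-\sigma^2G$. By (17) and (2),

$$A_5=A_5^{\rm cryst}+\tfrac32\sigma^2G\,A_3.\tag{24}$$

The expression suggested by second-order perturbation theory is therefore exact for every bounded mass distribution. Such disorder always increases the excess, while leaving the Debye level unchanged.

Assumption *b)* excludes arbitrarily soft local modes. We now restore them in the form of oscillators coupled to the displacement, in the spirit of Maurer and Schirmacher (2004).

**Theorem 3.** *Attach to each site a particle of mass $\mu$ through an isotropic spring $\mu\nu_x^2$, and normalize so that $\langle m\rangle+\mu=1$. Let the $\nu_x>0$ be independent, identically distributed and independent of the host, with $3\,{\rm Prob}(\nu\le\omega)=A_{\rm loc}\omega^5+o(\omega^5)$. Let $A_3$ and $A_5$ refer to the host with masses $m+\mu$. Then*

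$$N(\omega)=A_3\omega^3+\Big[A_5+\tfrac32\mu\langle\nu^{-2}\rangle A_3+A_{\rm loc}\Big]\omega^5+o(\omega^5).\tag{25}$$

To prove this, fix $\varepsilon\in(0,1/2)$ and delete the oscillators with $|\nu^2-\omega^2|\le\varepsilon\omega^2$. Each deletion changes the count by at most 6, so $N$ changes by at most $C\varepsilon\omega^5+o(\omega^5)$.

Eliminate the other oscillators by a Schur complement. Inertia is additive under this operation. The eliminated block contributes $(A_{\rm loc}+O(\varepsilon))\omega^5+o(\omega^5)$. The remaining operator is $K-\omega^2M_\omega$, with

$$m_\omega=m+\frac{\mu\nu^2}{\nu^2-\omega^2}$$

at sites that kept their oscillator, and $m_\omega=m$ elsewhere.

These masses may be negative, which steps *i)–v)* allow. They are bounded in modulus by $m_++\mu(1+1/\varepsilon)$ and tend to $m+\mu$ as $\omega\to0$. For the retained oscillators $|\nu^2-\omega^2|^{-1}\le(1+1/\varepsilon)\nu^{-2}$, and $\langle\nu^{-2}\rangle<\infty$. Dominated convergence gives $\langle m_\omega\rangle=1+\mu\langle\nu^{-2}\rangle\omega^2+o(\omega^2)$.

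Apply (1) to the masses $m_\omega/\langle m_\omega\rangle$ at frequency $\omega\langle m_\omega\rangle^{1/2}$. Its error is uniform at fixed $\varepsilon$. The coefficient $A_3$ is unchanged, because $D_2$ is determined at $z=0$, where the masses do not enter.

At fixed $k$, the Taylor coefficients of $\Sigma_k$ converge to those for the masses $m+\mu$, by dominated convergence and the exponential decay of $R$. The limit $k\to0$ in step *iv)* is uniform, so the fifth-order coefficient tends to $A_5$. Expanding $A_3\omega^3\langle m_\omega\rangle^{3/2}$ and then letting $\varepsilon\to0$ proves (25).

The middle term of the bracket is what (2) gives for the inertial softening $D\to D-\mu\langle\nu^{-2}\rangle D_2^2$. Equation (25) thus proves, for this coupling, the additivity that Lerner and Bouchbinder (2026) found numerically. It also shows that a stability assumption is needed for a purely acoustic count.

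In conclusion, in every solid satisfying *a)–c)* the leading departure from the Debye law is fixed exactly by the curvature of the sound branches. The low-frequency modes follow these branches within a width of Rayleigh order, and each extends over at least $\omega^{-6}$ sites, up to logarithms. These statements concern the integrated density of states and do not reach the BP maximum, where linewidth and frequency become comparable. They do not cover soft modes coupled to strain, and we do not claim that silica satisfies *b)*. Equation (23) provides a test without adjustable parameters: a harmonic solid with short-range disorder whose measured $\omega^5$ coefficient exceeds that value cannot be uniformly stable.
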